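\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\quat}[2]{\Big(\dfrac{#1,\,#2}{K}\Big)}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Realizing Algebraic Invariants of Hyperbolic Surfaces with One Pentagon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B. Jeon proved that every real number field $K$, together with every quaternion algebra $A$ over $K$ that splits over $\R$, occurs as the invariant trace field and invariant quaternion algebra of a closed hyperbolic surface of any prescribed genus $g\geq 2$. We give a short proof, by writing down five elements of $A$ that act as the reflections in the sides of a right-angled pentagon. The same surface realizes $K$ and $A$ as its ordinary trace field and quaternion algebra.
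\end{abstract}
\maketitle

\section{Introduction}

A closed hyperbolic manifold of dimension $2$ or $3$ determines a field and a quaternion algebra over it, both unchanged under passage to finite covers. W. Neumann \cite{N} conjectured that, in dimension $3$, every non-real number field and every quaternion algebra over it occur in this way. For surfaces one asks the same of a \emph{real number field}, meaning a subfield $K\subset\R$ of finite degree over $\Q$, and of an algebra $A$ satisfying the necessary condition $A\otimes_K\R\cong M_2(\R)$.

As reported in \cite{J}, J. Kahn and V. Markovic \cite{KM} announced a realization with integral traces when $A$ is a division algebra, with no control of the genus. B. Jeon then settled the question in every genus. Write $S_g$ for the closed orientable surface of genus $g$.

\begin{theorem}[Jeon \cite{J}]\label{main}
Suppose that $g\geq 2$, that $K$ is a real number field, and that $A$ is a quaternion algebra over $K$ with $A\otimes_K\R\cong M_2(\R)$. Then some hyperbolic structure on $S_g$ has invariant trace field $K$ and invariant quaternion algebra isomorphic to $A$.
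\end{theorem}

The purpose of this note is to give a simpler proof. We prove the following stronger form, which Jeon also obtained (he states it for $g=2$).

\begin{theorem}\label{usual}
The structure in Theorem \ref{main} can be chosen so that its ordinary trace field is also $K$ and its ordinary quaternion algebra is also isomorphic to $A$.
\end{theorem}

The only earlier proof we know is the one in \cite{J}. It doubles a one-holed torus, computes the trace field of the double by a long calculation in Gauglhofer's coordinates, and then solves a Diophantine system to match the resulting Hilbert symbol with $A$. We instead build the group inside $A$ from the start. If $\bi,\bj$ are suitable standard generators of $A$, then $\bi$, $\bj$, a conjugate of each, and the Lie bracket of these two conjugates are the reflections in the sides of a right-angled pentagon. Eight copies of the pentagon form a genus $2$ surface. Its invariants are contained in $K$ and $A$ by construction, and two explicit elements show that they are no smaller. The one substantial result we quote is Poincar\'e's theorem on reflection groups.

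Several ingredients have been used before. Neumann \cite{N} proposed, for $3$-manifolds, to look for the group inside the given algebra. Fuchsian groups in $\mathrm{SL}(2,\Q)$ were studied by Takeuchi \cite{T}, and Vinberg \cite{Vi} constructed such groups from hyperbolic quadrilaterals. Cosac and D\'oria \cite{CD} used reflection groups of trirectangles and right-angled hexagons to obtain surfaces of fixed genus with a freely chosen trace. Producing a manifold by colouring the sides of a right-angled polytope is a standard device; see \cite{Ve}. Finally, our genus $2$ surfaces turn out to be special cases of Jeon's doubles (Section \ref{final}).

\section{Preliminaries}\label{pre}

We fix definitions as in \cite{J,MR}, and then recall two facts about reflections.

\subsection{Trace Field}
Let $\HH/\Gamma$ be a closed hyperbolic surface, with $\Gamma\subset\mathrm{PSL}(2,\R)$, and let $\bar\Gamma$ be the preimage of $\Gamma$ in $\mathrm{SL}(2,\R)$. The \emph{trace field} and the \emph{invariant trace field} are, respectively,
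\[
\Q(\tr\gamma : \gamma\in\bar\Gamma)\qquad\text{and}\qquad \Q(\tr\gamma^2 : \gamma\in\bar\Gamma).
\]

\subsection{Quaternion Algebra}\label{qa}
The \emph{quaternion algebra} of $\Gamma$ is the subalgebra of $M_2(\R)$ generated by $\bar\Gamma$ over the trace field. The \emph{invariant quaternion algebra} is the one generated by $\{\gamma^2:\gamma\in\bar\Gamma\}$ over the invariant trace field.

Every quaternion algebra over $K$ has the form $\quat{a}{b}$ with $a,b\in K^*$. That is, it has a basis $1,\bi,\bj,\bi\bj$ with $\bi^2=a$, $\bj^2=b$ and $\bi\bj=-\bj\bi$. Changing generators gives
\begin{equation}\label{iso}
\quat{a}{b}\cong\quat{b}{a}\cong\quat{a}{-ab}\cong\quat{au^2}{bv^2}\qquad (u,v\in K^*).
\end{equation}
If the algebra splits over $\R$, then $a$ and $b$ are not both negative, so by \eqref{iso} we may take both to be positive. The algebra is then the $K$-span of $1,\bi,\bj,\bi\bj$ in $M_2(\R)$, where
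\begin{equation}\label{mat}
\bi=\begin{pmatrix}\sqrt a&0\\0&-\sqrt a\end{pmatrix},\qquad
\bj=\begin{pmatrix}0&\sqrt b\\ \sqrt b&0\end{pmatrix}.
\end{equation}
The matrix $x_0+x_1\bi+x_2\bj+x_3\bi\bj$ has trace $2x_0$ and determinant $x_0^2-ax_1^2-bx_2^2+abx_3^2$. So the trace and the determinant take values in $K$ on this algebra.

\subsection{Reflections}
We identify $\mathrm{PGL}(2,\R)$ with the full isometry group of the upper half-plane $\HH$. A matrix acts by the usual M\"obius formula, applied to $z$ if the determinant is positive and to $\bar z$ if it is negative. We use the same letter for a matrix and for the isometry it represents. The next lemma is classical (compare \cite{F}).

\begin{lemma}\label{perp}
If the matrices $r$ and $s$ represent the reflections in two ultraparallel lines, then $rs-sr$ represents the reflection in their common perpendicular.
\end{lemma}

\begin{proof}
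After a conjugation, the common perpendicular is the imaginary axis and the two lines are $|z|^2=\lambda$ and $|z|^2=\mu$, with $\lambda\neq\mu$. Up to nonzero scalars,
\[
r=\begin{pmatrix}0&\lambda\\1&0\end{pmatrix},\qquad
s=\begin{pmatrix}0&\mu\\1&0\end{pmatrix},\qquad
rs-sr=(\lambda-\mu)\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
The last matrix acts by $z\mapsto-\bar z$.
\end{proof}

\begin{theorem}[Poincar\'e; see {\cite[Theorem 6.4.3]{D}}]\label{poincare}
Let $P\subset\HH$ be a compact convex right-angled polygon, and let $W$ be the group generated by the reflections $r_1,\dots,r_n$ in its sides, numbered cyclically. Then $W$ is discrete, $P$ is a fundamental domain, and $r_k^2=(r_kr_{k+1})^2=1$ $(k\in\Z/n)$ are defining relations. The stabilizer of a point of $P$ is generated by the reflections in the sides containing that point.
\end{theorem}

\section{Proof of Theorem \ref{usual}}\label{proof}

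Fix $g$, $K$ and $A$ as in Theorem \ref{main}. In \textbf{Step 1} we choose generators of $A$, and in \textbf{Step 2} we use them to draw the pentagon. \textbf{Step 3} produces a genus $2$ surface whose group lies in $A$. In \textbf{Step 4} we pass to genus $g$ and read off the invariants.

\medskip\noindent
\textbf{Step 1.} We first normalize the presentation of $A$.

\begin{lemma}\label{ab}
There are $a,b\in K\cap[\frac14,1)$ such that $A\cong\quat{a}{b}$ and $\Q(a+a^{-1})=K$.
\end{lemma}

\begin{proof}
Write $A\cong\quat{a_0}{b}$ with $a_0,b>0$. Multiplying $b$ by a rational square, we may assume $b\in[\frac14,1)$. Let $K=\Q(\theta)$ and put
\[
f(X)=a_0(X+\theta)^2+\frac{1}{a_0(X+\theta)^2}.
\]
Let $\sigma:K\to\C$ be an embedding other than the inclusion, and let $f^\sigma$ be the result of applying $\sigma$ to the coefficients of $f$. The only pole of $f^\sigma$ in $\C$ is $-\sigma(\theta)\neq-\theta$, so $f^\sigma\neq f$. Hence $\sigma(f(q))=f^\sigma(q)\neq f(q)$ for all but finitely many $q\in\Q$. As there are only finitely many $\sigma$, it follows that $\Q(f(q))=K$ for all but finitely many $q\in\Q$. Choose such a $q$ for which $a=a_0(q+\theta)^2$ lies in $[\frac14,1)$. Then $a+a^{-1}=f(q)$, and $A\cong\quat{a}{b}$ by \eqref{iso}.
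\end{proof}

From now on we regard $A$ as a subset of $M_2(\R)$ through \eqref{mat}, with these $a$ and $b$.

\medskip\noindent
\textbf{Step 2.} Since $(1+\bi)(1-\bi)=1-a>0$ and $(1+\bj)(1-\bj)=1-b>0$, the elements $1\pm\bi$ and $1\pm\bj$ are invertible in $A$. Define five elements of $A$ by
\begin{equation}\label{five}
\begin{gathered}
r_1=\bi,\qquad r_2=\bj,\qquad r_3=(1+\bj)\,\bi\,(1+\bj)^{-1},\\
r_5=(1+\bi)\,\bj\,(1+\bi)^{-1},\qquad r_4=r_3r_5-r_5r_3.
\end{gathered}
\end{equation}

\begin{lemma}\label{pentagon}
The elements $r_1,\dots,r_5$ represent, in cyclic order, the reflections in the sides of a compact convex right-angled pentagon $P$.
\end{lemma}

\begin{proof}
See Figure \ref{fig}. The elements $r_1:z\mapsto-\bar z$ and $r_2:z\mapsto1/\bar z$ are the reflections in the imaginary axis $L_1$ and in the unit semicircle $L_2$, and $L_1\perp L_2$. Next,
\[
1+\bi:\ z\mapsto Rz,\quad\text{where } R=\frac{1+\sqrt a}{1-\sqrt a},
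\qquad\text{and}\qquad
1+\bj:\ z\mapsto\frac{z+\sqrt b}{\sqrt b\,z+1}.
\]
The first map preserves $L_1$. So $r_5$ is the reflection in the line $L_5=(1+\bi)L_2$, which is perpendicular to $L_1$ and has endpoints $\pm R$. The second map preserves $L_2$. So $r_3$ is the reflection in the line $L_3=(1+\bj)L_1$, which is perpendicular to $L_2$ and has endpoints $\sqrt b$ and $1/\sqrt b$. Since $a,b\in[\frac14,1)$, we have
\[
0<\sqrt b<1<1/\sqrt b\leq2<3\leq R.
\]
Thus $L_3$ and $L_5$ are ultraparallel. By Lemma \ref{perp}, $r_4$ is the reflection in their common perpendicular $L_4$.

The five lines are distinct, because $L_1$ misses $L_3$ and $L_2$ misses $L_5$, while $L_4$ crosses both $L_3$ and $L_5$. With indices modulo $5$, each $L_k$ is perpendicular to $L_{k+1}$. It is therefore disjoint from $L_{k\pm2}$, with which it shares a perpendicular. Of the five points $L_m\cap L_{m+1}$, two lie on $L_k$. The other three lie in the connected set $L_{k+2}\cup L_{k-2}$, and hence strictly on one side of $L_k$. So these points are the vertices of a convex pentagon, whose angles are right angles.
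\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.15]
\fill[gray!25] (0,1) arc (90:36.87:1) arc (126.87:74.17:0.75)
  arc (164.17:131.41:2.6458) arc (41.41:90:3) -- cycle;
\draw[gray] (-3.4,0)--(7,0);
\draw (0,0)--(0,3.5) node[above]{$L_1$};
\draw (1,0) arc (0:180:1);
\draw (2,0) arc (0:180:0.75);
\draw (6.6458,0) arc (0:180:2.6458);
\draw (3,0) arc (0:180:3);
\node at (-0.95,0.95) {$L_2$};
\node at (2.2,0.5) {$L_3$};
\node at (6.1,2.1) {$L_4$};
\node at (-2.35,2.35) {$L_5$};
\node at (0.9,1.8) {$P$};
\node[below] at (0,0) {\scriptsize $0$};
\node[below] at (0.5,0) {\scriptsize $\sqrt b$};
\node[below] at (1,0) {\scriptsize $1$};
\node[below] at (2,0) {\scriptsize $1/\sqrt b$};
\node[below] at (3,0) {\scriptsize $R$};
\end{tikzpicture}
\caption{The pentagon for $a=b=\frac14$.}
\label{fig}
\end{figure}

\medskip\noindent
\textbf{Step 3.} Let $W\subset\mathrm{PGL}(2,\R)$ be the group generated by $r_1,\dots,r_5$, and let $e_1,e_2,e_3$ be a basis of $(\Z/2)^3$. By Theorem \ref{poincare}, the colouring
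\[
r_1,r_3\mapsto e_1,\qquad r_2,r_5\mapsto e_2,\qquad r_4\mapsto e_3
\]
defines a surjective homomorphism $\varphi:W\to(\Z/2)^3$. Let $\Gamma$ be its kernel.

\begin{lemma}\label{surface}
We have $\Gamma\subset\mathrm{PSL}(2,\R)$ and $\bar\Gamma\subset A$, and $\HH/\Gamma$ is a closed surface of genus $2$.
\end{lemma}

\begin{proof}
An element of $\Gamma$ is represented by a product $w\in A$ of the matrices $r_k$ in which each colour occurs an even number of times. By \eqref{five}, matrices of the same colour are conjugate, so they have the same determinant, an element of $K^*$. Hence $\det w=d^2$ for some $d\in K^*$. The element therefore lies in $\mathrm{PSL}(2,\R)$, and its lifts $\pm w/d$ lie in $A$.

Adjacent sides of $P$ have different colours, so $\varphi$ is injective on the stabilizer of each point of $P$. Since $\Gamma$ is normal in $W$, it acts freely on $\HH$. The quotient is a closed orientable surface made of $8$ copies of $P$. Its area is $8\cdot\frac\pi2=4\pi$, so its genus is $2$.
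\end{proof}

\noindent
\textbf{Step 4.} Since $\bi$ and $\bj$ anticommute,
\[
\alpha:=r_5r_2^{-1}=(1+\bi)(1-\bi)^{-1}\qquad\text{and}\qquad
\beta:=r_3r_1^{-1}=(1+\bj)(1-\bj)^{-1}.
\]
Both matrices have determinant $1$ and represent elements of $\ker\varphi$, so they lie in $\bar\Gamma$. The quotient of $\Gamma^{\mathrm{ab}}\cong\Z^4$ by their classes has rank at least $2$, so it maps onto $\Z/(g-1)$. The kernel $\Gamma_g$ of the resulting map $\Gamma\to\Z/(g-1)$ gives a closed surface $\HH/\Gamma_g$ of genus $g$, and
\[
\alpha,\beta\in\bar\Gamma_g\subset A.
\]
Squaring $\alpha=(1+a+2\bi)/(1-a)$, and likewise $\beta$, we find
\begin{equation}\label{squares}
\alpha^2=1+\frac{8a+4(1+a)\,\bi}{(1-a)^2},\qquad
\beta^2=1+\frac{8b+4(1+b)\,\bj}{(1-b)^2}.
\end{equation}

Because $\bar\Gamma_g\subset A$, the trace field and the invariant trace field of $\Gamma_g$ are contained in $K$. Both contain
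\[
\tr\alpha^2=2+\frac{16}{a+a^{-1}-2},
\]
so both equal $K$ by Lemma \ref{ab}. The quaternion algebra and the invariant quaternion algebra of $\Gamma_g$ are then $K$-subalgebras of $A$ containing $\alpha^2$ and $\beta^2$. By \eqref{squares} they contain $\bi$ and $\bj$, so both equal $A$. This proves Theorems \ref{main} and \ref{usual}.\qed

\section{Final Remark}\label{final}

Cutting $\HH/\Gamma$ along the sides coloured $e_3$ leaves two mirror-image one-holed tori, each made of four pentagons. So $\HH/\Gamma$ is a double of the kind used in \cite{J}. From this point of view, Lemma \ref{perp} is what replaces the trace calculations of that paper: the reflection that performs the doubling already lies in $A$.

As in \cite{J}, the traces we obtain need not be algebraic integers. For example, $K=\Q$ and $a=b=\frac14$ give $A=M_2(\Q)$ and $\tr\alpha=\frac{10}{3}$. Our argument therefore does not address Jeon's further question of realizing every pair $(K,A)$ in a fixed genus with integral traces. He conjectured that only finitely many pairs can be so realized in each genus, and Cosac and D\'oria \cite{CD} have since disproved this.

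\begin{thebibliography}{99}

\bibitem{CD} G.~Cosac, C.~D\'oria, \emph{Closed geodesics on semi-arithmetic Riemann surfaces}, arXiv:2004.13683.

\bibitem{D} M.~Davis, \emph{The geometry and topology of Coxeter groups}, Princeton University Press, Princeton, 2008.

\bibitem{F} W.~Fenchel, \emph{Elementary geometry in hyperbolic space}, de Gruyter, Berlin, 1989.

\bibitem{J} B.~Jeon, \emph{Realizing algebraic invariants of hyperbolic surfaces}, Trans. Amer. Math. Soc. \textbf{371} (2019), 147--172; arXiv:1601.01357.

\bibitem{KM} J.~Kahn, V.~Markovic, \emph{Finding cocompact Fuchsian groups of given trace field and quaternion algebra}, talk at IAS, October 2015.

\bibitem{MR} C.~Maclachlan, A.~Reid, \emph{The arithmetic of hyperbolic $3$-manifolds}, Springer, New York, 2003.

\bibitem{N} W.~Neumann, \emph{Realizing arithmetic invariants of hyperbolic $3$-manifolds}, Contemp. Math. \textbf{541} (2011), 233--246.

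\bibitem{T} K.~Takeuchi, \emph{Fuchsian groups contained in $SL_2(\Q)$}, J. Math. Soc. Japan \textbf{23} (1971), 82--94.

\bibitem{Ve} A.~Vesnin, \emph{Right-angled polyhedra and hyperbolic $3$-manifolds}, Russian Math. Surveys \textbf{72} (2017), 335--374.

\bibitem{Vi} E.~Vinberg, \emph{Some examples of Fuchsian groups sitting in $SL_2(\Q)$}, preprint 12011, SFB 701, Universit\"at Bielefeld.

\end{thebibliography}
\end{document}
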